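\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\Hom}{Hom}

\title{Isotopy classes and degree of well--conditioned hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed Riemannian manifold of dimension $m$, the zero set of a $C^1$ function with condition number $\kappa$ has total Betti number $O(\kappa^m)$, as if it were algebraic of degree $\kappa$. We study its isotopy class. For $m\ge 6$ we prove that this class is stable under $C^0$--perturbations of size $\kappa^{-2}$ among well--conditioned functions, and that the exponent $2$ is sharp. Hence only finitely many classes occur. For $m\ge10$ their number is $\exp(\kappa^{2m-O(1)})$, far more than for algebraic hypersurfaces of degree $\kappa$. It follows that the degree of an isotopic algebraic hypersurface is bounded in terms of $\kappa$ alone, but can be as large as $\kappa^{2-5/m-o(1)}$. The excess is caused by Whitehead torsion.
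\end{abstract}
\maketitle

\section{Introduction}

\subsection{Isotopy classes with bounded condition number}
Let $(M,g)$ be a closed Riemannian manifold of dimension $m$. For $f\in C^1(M,\R)$ write $Z(f)=\{f=0\}$ and
\[
\|f\|_{C^1}=\max_M\big(|f|+\|\nabla f\|\big),\qquad
\delta(f)=\min_M\big(|f|+\|\nabla f\|\big),\qquad
k(f)=\frac{\|f\|_{C^1}}{\delta(f)}.
\]
The \emph{condition number} $k(f)$ is finite exactly when $0$ is a regular value. Building on work of Yomdin \cite{Yom} and of Lerario and Stecconi \cite{LS}, Basu, Lerario and Testa \cite{BLT} proved that the sum of the Betti numbers satisfies
\begin{equation}\label{eq:blt}
b(Z(f))=O(k(f)^m).
\end{equation}
This is the Thom--Milnor bound \cite{Mil64} with $k(f)$ in the role of the degree. The proof passes through a polynomial of degree $O(k(f))$ that is uniformly close to $f$. The zero set of this polynomial can be more complicated than $Z(f)$, so the argument does not control the isotopy class.

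One may ask whether $k(f)$ acts as a degree for the whole topology of $Z(f)$. Let $I(\kappa)$ be the number of isotopy classes of hypersurfaces $Z(f)\subseteq M$ with $k(f)\le\kappa$. Hypersurfaces of degree $d$ fall into $\exp(O(d^m\log d))$ classes, so the analogy predicts $\log I(\kappa)\le\kappa^{m+o(1)}$. We show that $I(\kappa)$ is finite, but that the true exponent is about twice the predicted one. Throughout, $c$ and $C$ denote positive constants that depend only on $(M,g)$ and may change from line to line.

\begin{thm}\label{thm:A}
If $m\ge 6$, then for every $\kappa\ge2$
\[\log I(\kappa)\le C\kappa^{2m-1}\log\kappa .\]
If $m\ge 10$, then for all large $\kappa$
\[\log I(\kappa)\ge \frac{\kappa^{2m-5}}{(\log\kappa)^{C}}.\]
\end{thm}

The excess is invisible to homotopy theory: the same hypersurfaces have only $\exp(O(\kappa^m))$ homotopy types (Remark \ref{rem:homotopy}).

The closest earlier result is in \cite{LS}. There the norm $\|f\|_{C^1}$ in $k(f)$ is replaced by $\|f\|_{C^2}$, and the number of classes in a Euclidean disk is shown to be $\exp(O(\kappa^{m+1}\log\kappa))$. With only $C^1$ data, finiteness of \emph{homeomorphism} types can be extracted from the theorems of Grove, Petersen and Wu \cite{GPW} and of Ferry \cite{Fer}. Those rest on compactness and give no rate of growth.

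\subsection{The degree of a smooth hypersurface}
Suppose that $M\subseteq\R^n$ is a nonsingular real algebraic set, for instance a sphere. Let $D(\kappa)$ be the least $d$ with the following property: every $Z(f)$ with $k(f)\le\kappa$ is isotopic to the regular zero set in $M$ of a polynomial of degree at most $d$. For the $C^2$ condition number on a disk, the corresponding quantity is $O(\kappa)$ by \cite{LS}. In view of \eqref{eq:blt}, it is natural to expect that the second derivative is only an artifact of the proof. This is true for the existence of a bound, and false for its order.

\begin{thm}\label{thm:B}
Let $M\subseteq\R^n$ be a compact nonsingular real algebraic set of pure dimension $m$, with any Riemannian metric. If $m\ge6$, then $D(\kappa)<\infty$ for every $\kappa$. If $m\ge10$, then for all large $\kappa$
\[D(\kappa)\ge\frac{\kappa^{2-5/m}}{(\log\kappa)^{C}},\]
where $C$ may also depend on the embedding.
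\end{thm}

\subsection{Stability under $C^0$--perturbations}
Two stability statements are used in \cite{BLT}. A perturbation that is smaller than $\delta(f)$ in the $C^1$ norm preserves the isotopy class. A regular perturbation that is smaller than $\delta(f)/2$ in the $C^0$ norm does not decrease the total Betti number. The upper bound in Theorem \ref{thm:A} comes from a third statement, which derives an isotopy from $C^0$--closeness. A criterion of this kind for surfaces in $\R^3$ is due to Chazal and Cohen-Steiner \cite{CCS}.

\begin{thm}\label{thm:C}
Let $m\ge6$, and let $f_0,f_1\in C^1(M,\R)$ satisfy $\|f_i\|_{C^1}\le1$ and $\delta(f_i)\ge\delta>0$. If
\[\|f_0-f_1\|_{C^0}\le c\,\delta^2,\]
then $Z(f_0)$ and $Z(f_1)$ are isotopic. The exponent is sharp: for every small $\delta$ there are such $f_0,f_1$ with $\|f_0-f_1\|_{C^0}\le C\delta^2$ whose zero sets are not isotopic.
\end{thm}

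The examples that prove sharpness also show that the exponent $m$ in \eqref{eq:blt} fails for triangulations.

\begin{thm}\label{thm:D}
Let $m\ge6$. For every large $\kappa$ there is a smooth $f$ with $k(f)\le\kappa$ and the following two properties. The region $\{f\le0\}$ is homotopy equivalent to a disjoint union of $O(\kappa^m)$ copies of the lens space $L(5,1)$. Every simplicial complex homeomorphic to $\{f\le0\}$ has at least $c\,\kappa^{2m-4}$ simplices.
\end{thm}

The square appears for the following reason. Non--contractible loops near $Z(f)$ have length at least $c\delta$. A perturbation of height $\eps$ can be undone along gradient lines of length $O(\eps/\delta)$. If $\eps\ll\delta^2$, these lines are too short to see the fundamental group, and a version of Quinn's thin $h$--cobordism theorem \cite{Qui} applies. If $\eps\approx\delta^2$, we can hide Whitehead torsion in sheets of thickness $\delta^2$, and there is room for very many sheets.

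Several ingredients are classical. Reidemeister torsion was used to distinguish thickened lens spaces by Milnor \cite{Mil61}. Non--isotopic hypersurfaces are obtained by stacking $h$--cobordisms in \cite[Section 7]{BKS}. Torsion is compared with the number of simplices by Lim and Weinberger \cite{LW}. What is new here is the realization of torsion with bounded condition number, and the packing of exponentially many independent torsion classes.

We do not determine the exact exponent in Theorem \ref{thm:A}, and we obtain no explicit upper bound for $D(\kappa)$. Higher codimension and the case $m=5$ are discussed in Remarks \ref{rem:codim} and \ref{rem:five}.

\section{Preliminaries}

\subsection{Collars}
Isotopies are ambient. A small $C^1$--perturbation of a function does not change the isotopy class of a regular zero set. We may therefore assume that all functions are smooth, at the price of halving $\delta$.

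\begin{definition}
Let $0<\delta\le1$. A smooth function $h$ on $M$ is \emph{$\delta$--admissible} if $\|\nabla h\|\le1$ everywhere and $\|\nabla h\|\ge\delta/2$ on $\{|h|\le\delta/4\}$.
\end{definition}

For such $h$, the flow of $\nabla h/\|\nabla h\|^2$ identifies $\{|h|\le\delta/4\}$ with $Z(h)\times[-\delta/4,\delta/4]$. In this collar, changing the value of $h$ by $t$ along a flow line moves a point by at most $2|t|/\delta$. If $\|f\|_{C^1}\le1$, $\delta(f)\ge\delta$ and $|a|\le\delta/4$, then $f-a$ is $\delta$--admissible and $Z(f-a)$ is isotopic to $Z(f)$.

\subsection{Whitehead torsion}
We refer to \cite{Coh,Mil66} for the Whitehead group $\Wh(G)$. We use the additivity of torsion under composition and the sum theorem for unions. An $h$--cobordism on a manifold $V$ with boundary always comes with a product structure over a collar of $\partial V$.

\begin{theorem}[$s$--cobordism theorem, see {\cite[Sections 10--11]{Mil66}}]\label{thm:s}
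Let $V$ be a compact connected smooth manifold of dimension at least $5$. Every element of $\Wh(\pi_1V)$ is the torsion of an $h$--cobordism on $V$. An $h$--cobordism on $V$ has torsion zero if and only if it has a product structure extending the given one near $\partial V$.
\end{theorem}

The next result is the algebraic thin $h$--cobordism theorem of \cite[Section 2]{Bar}, for the ring $\Z$ and the trivial family of subgroups. It is a consequence of \cite[Theorem 5.3]{BL}. What matters for us is that $\eps_N$ depends only on $N$.

\begin{theorem}\label{thm:thin}
For every $N$ there is $\eps_N>0$ with the following property. Let a group $G$ act freely and simplicially on a simplicial complex $E$ of dimension at most $N$, equipped with the $\ell^1$ metric. Let $B$ be a free $G$--set with finitely many orbits, let $p\colon B\to E$ be equivariant, and let $\phi$ be an equivariant automorphism of the free abelian group on $B$. Suppose that, for every $b\in B$, both $\phi(b)$ and $\phi^{-1}(b)$ involve only elements $b'$ with $d(p(b),p(b'))\le\eps_N$. Then the class of $\phi$ in $\Wh(G)$ is zero.
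\end{theorem}

We need the following geometric form.

\begin{lemma}\label{lem:thin}
There is $\eta=\eta(M,g)>0$ with the following property. Let $0<\rho\le1$, and let $W\subseteq M$ be a compact codimension zero submanifold which is an $h$--cobordism on $\partial_0W$. Assume that:
\begin{enumerate}
\item there is an open set $T$, containing the open $\rho$--neighborhood of $W$, such that $W\hookrightarrow T$ is a homotopy equivalence;
\item there is a strong deformation retraction $H$ of $W$ onto $\partial_0W$ that keeps every point within distance $\eta\rho$ of its initial position.
\end{enumerate}
Then every component of $W$ has torsion zero.
\end{lemma}

\begin{proof}
After dividing $\rho$ by a constant, we may assume that balls of radius at most $\rho$ are convex. We may also assume that $W$ and $T$ are connected. Put $G=\pi_1W=\pi_1T$, and let $\widetilde W\subseteq\widetilde T$ be the universal covers. Distances are measured in the length metric of $\widetilde T$. A connected subset of $W$ of diameter less than $\rho$ lies in a convex ball inside $T$, so its lifts have the same diameter.

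Choose a maximal $\rho/4$--separated set $\{x_a\}$ in $W$, and let $E$ be the nerve of the family of all lifts of the balls $B(x_a,\rho/2)$. Comparing volumes gives $\dim E\le N(M,g)$. Distinct lifts of one ball are disjoint, so $G$ acts freely on $E$. The functions $\max(0,\rho/2-d(\tilde x_a,\cdot))$ have sum at least $\rho/4$ on $\widetilde W$. After normalization they define an equivariant $C/\rho$--Lipschitz map $p\colon\widetilde W\to E$.

Triangulate $(W,\partial_0W)$ by simplices of diameter at most $\eta\rho$. A simplicial approximation of $H$ gives an equivariant chain contraction $\Gamma$ of $C_*(\widetilde W,\widetilde{\partial_0W})$. Every simplex occurring in $\Gamma\sigma$ meets the lifted track of $\sigma$, so it is within $C\eta\rho$ of $\sigma$. The torsion of $W$ is represented by $\partial+\Gamma\colon C_{\mathrm{odd}}\to C_{\mathrm{even}}$. Since $(\partial+\Gamma)^2=1+\Gamma^2$, the inverse of this map is $(\partial+\Gamma)\sum_{i=0}^m(-\Gamma^2)^i$. It also moves simplices by at most $C\eta\rho$.

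Apply the augmentation $\Z G\to\Z$ to the matrix of $\partial+\Gamma$. The result is invertible, so its determinant has a nonzero term. This term yields an equivariant bijection $\beta$ from odd to even simplices such that $\beta(\sigma)$ occurs in $(\partial+\Gamma)\sigma$. The automorphism $\phi=\beta^{-1}(\partial+\Gamma)$ represents the torsion of $W$. Map each simplex to $E$ by applying $p$ to its barycenter. Then $\phi$ and $\phi^{-1}$ move basis elements by at most $C\eta$ in $E$, and Theorem \ref{thm:thin} applies if $\eta$ is small.
\end{proof}

\subsection{Reidemeister torsion}
Let $X$ be a finite connected complex. A character $\chi\colon\pi_1X\to U(1)$ is \emph{acyclic} if the twisted homology $H_*(X;\C_\chi)$ vanishes. In that case let $\RT(X,\chi)\in\R$ be the logarithm of the absolute value of the Reidemeister torsion. By Chapman's theorem \cite{Cha}, it depends only on the homeomorphism type of $(X,\chi)$. If $X\subseteq X'$ is a homotopy equivalence with Whitehead torsion $\tau$, then, with a suitable sign convention,
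\begin{equation}\label{eq:RT}
\RT(X',\chi)=\RT(X,\chi)+\log|\det\chi(\tau)|.
\end{equation}

Put $\zeta=e^{2\pi i/5}$ and $\varphi=(1+\sqrt5)/2$. If $\gamma^5=1$ in a group $G$, then $u(\gamma)=\gamma+\gamma^{-1}-1$ is a unit of $\Z G$, with inverse $\gamma^2+\gamma^{-2}-1$. A direct computation gives
\begin{equation}\label{eq:unit}
\log|\chi(u(\gamma))|=-2\Big(\frac a5\Big)\log\varphi\qquad\text{if }\chi(\gamma)=\zeta^a,
\end{equation}
where $(\frac a5)$ is the Legendre symbol.

\begin{lemma}\label{lem:hadamard}
Let $X$ be a simplicial complex of dimension $m$ with $\nu$ simplices, and let $\chi$ be an acyclic character with $\chi^5=1$. Then $|\RT(X,\chi)|\le C\nu$.
\end{lemma}

\begin{proof}
The torsion is an alternating product of nonzero minors of the twisted boundary matrices, of total size at most $\nu$. Each column of these matrices has at most $m+1$ nonzero entries, all of the form $\pm\zeta^a$. By Hadamard's inequality, the four Galois conjugates of an $l\times l$ minor have absolute value at most $(m+1)^{l/2}$. Their product is a nonzero integer, so the minor has absolute value at least $(m+1)^{-3l/2}$.
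\end{proof}

\subsection{Real algebraic geometry}
The following count is obtained by the standard discriminant argument; compare \cite{OK}.

\begin{lemma}\label{lem:alg}
Let $M\subseteq\R^n$ be as in Theorem \ref{thm:B}, and let $d\ge2$. The regular zero sets in $M$ of polynomials of degree at most $d$ fall into at most $\exp(Cd^m\log d)$ isotopy classes.
\end{lemma}

\begin{proof}
The polynomial functions of degree at most $d$ on $M$ form a space of dimension $e\le Cd^m$. Identify it with $\R^e$ by a basis of monomials. Let $X\subseteq\C^n$ be the Zariski closure of $M$, and consider
\[
J=\{(x,p)\in X_{\mathrm{reg}}\times\C^e\mid p(x)=0,\ d_xp|_{T_xX}=0\}.
\]
This is a vector bundle over $X_{\mathrm{reg}}$ of rank $e-m-1$, so it has codimension $n+1$ in $\C^{n+e}$. It is open in an algebraic set defined by equations of degree at most $d+C$. By B\'ezout's inequality, its closure has degree at most $(d+C)^{n+1}$. Its projection to $\C^e$ has dimension less than $e$, so it lies in a hypersurface of at most that degree.

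Taking a real or imaginary part, we obtain a nonzero real polynomial $\Delta$ on $\R^e$, of degree at most $(d+C)^{n+1}$, that vanishes at every $p$ having a singular zero on $M$. The isotopy class of $Z(p)$ is constant on each component of $\{\Delta\ne0\}$, and every regular $p$ can be perturbed into this set. The Thom--Milnor bound for $\{t\Delta=1\}\subseteq\R^{e+1}$ shows that there are at most $\exp(Ce\log d)$ components.
\end{proof}

\section{Stability and the upper bound}

\subsection{Proof of Theorem \ref{thm:C}: stability}
We prove a slightly stronger statement, in which only values near zero are compared. For $\eps>0$ put $[h]_\eps=\max(-5\eps,\min(5\eps,h))$.

\begin{prop}\label{prop:stab}
Let $m\ge6$. There is $c_0=c_0(M,g)>0$ with the following property. If $h_0,h_1$ are $\delta$--admissible, $0<\eps\le c_0\delta^2$ and $\|[h_0]_\eps-[h_1]_\eps\|_{C^0}\le\eps$, then $Z(h_0)$ and $Z(h_1)$ are isotopic.
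\end{prop}

\begin{proof}
Take $c_0\le1/20$, so that $\eps\le\delta/20$. The hypothesis gives $|h_0-h_1|\le\eps$ at every point where $|h_0|\le3\eps$ or $|h_1|\le3\eps$. It also gives
\[
\{h_0\le-2\eps\}\subseteq\{h_1\le-\eps\},\qquad \{h_1\le0\}\subseteq\{h_0\le\eps\}.
\]
Hence $W=\{h_0\ge-2\eps,\ h_1\le0\}$ is a compact manifold, whose boundary is the disjoint union of $\partial_0W=\{h_0=-2\eps\}$ and $\partial_1W=Z(h_1)$. On $W$ we have $-2\eps\le h_0\le\eps$ and $-3\eps\le h_1\le0$.

Let $x\in W$ and $s\in[0,1]$. Move $x$ down the gradient line of $h_0$ until $h_0$ has decreased by $s(h_0(x)+2\eps)$, and call the resulting point $y$. Then $h_1(y)\le2\eps$. If $h_1(y)\le0$, put $H_s(x)=y$. Otherwise move $y$ down the gradient line of $h_1$ until it reaches $Z(h_1)$, and let $H_s(x)$ be that point. In both cases $H_s(x)\in W$ and
\[
d(x,H_s(x))\le\frac{6\eps}{\delta}+\frac{4\eps}{\delta}\le10c_0\delta .
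\]
The map $H$ is continuous and $H_0$ is the identity. Since $h_1<0$ on $\partial_0W$, it fixes $\partial_0W$ and $H_1(W)\subseteq\partial_0W$. So $H$ is a strong deformation retraction onto $\partial_0W$.

In the same way, moving up along $h_1$ and then correcting along $h_0$ retracts $W$ onto $\partial_1W$. Thus $W$ is an $h$--cobordism.

The collar $T=\{|h_0|<\delta/4\}$ also deformation retracts onto $\partial_0W$, so $W\hookrightarrow T$ is a homotopy equivalence. As $h_0$ is $1$--Lipschitz, $T$ contains the $\delta/8$--neighborhood of $W$. If $c_0\le\eta/80$, Lemma \ref{lem:thin} shows that $W$ has torsion zero. By Theorem \ref{thm:s}, $W$ is a product. Therefore $Z(h_1)$ is isotopic to $\{h_0=-2\eps\}$, which is isotopic to $Z(h_0)$.
\end{proof}

Truncation does not increase $C^0$ distances, so this proves the first assertion of Theorem \ref{thm:C}.

\subsection{Proof of Theorem \ref{thm:A}: the upper bound}
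\begin{proof}
Put $\delta=1/(2\kappa)$, $\eps=c_0\delta^2$ and $\eps'=\eps/10$. Fix a maximal $\eps'$--separated set $X\subseteq M$. Then $|X|\le C\kappa^{2m}$.

Let $k(f)\le\kappa$. We may assume that $f$ is smooth, $\|f\|_{C^1}\le1$ and $\delta(f)\ge\delta$. By averaging, there is $a\in[-\delta/4,\delta/4]$ such that
\[
B=\{x\in X\mid |f(x)-a|\le10\eps\}\quad\text{satisfies}\quad |B|\le C\frac{\eps}{\delta}|X|\le C\kappa^{2m-1}.
\]
Put $h=f-a$. Record the set $B$, the integers $\lfloor h(x)/\eps'\rfloor$ for $x\in B$, and the signs of $h$ on $X\setminus B$.

Join two points of $X$ if their distance is at most $3\eps'$. This graph is connected on each component of $M$, and $h$ changes by at most $3\eps'$ along an edge. So adjacent points of $X\setminus B$ have the same sign, and a point of $X\setminus B$ adjacent to $B$ has the sign of the value recorded at its neighbor. The signs are therefore determined by the other data, up to one choice for each component of $M$. Hence there are at most $\exp(C\kappa^{2m-1}\log\kappa)$ possible records.

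If $h_0$ and $h_1$ have the same record, then $[h_0]_\eps$ and $[h_1]_\eps$ differ by at most $\eps'$ on $X$. Both are $1$--Lipschitz, so they differ by at most $3\eps'\le\eps$ on $M$. Proposition \ref{prop:stab} shows that their zero sets are isotopic.
\end{proof}

\begin{remark}\label{rem:homotopy}
To see that $W$ is an $h$--cobordism we used only $\eps\le\delta/20$. The $1$--Lipschitz functions bounded by $1$ can be covered by $\exp(O(\delta^{-m}))$ sets of $C^0$--diameter $\delta/20$. So the hypersurfaces with $k(f)\le\kappa$ fall into $\exp(O(\kappa^m))$ $h$--cobordism classes. For $m\ge6$, the same bound holds for the isotopy classes of those whose components have trivial Whitehead group, for example simply connected ones.
\end{remark}

\begin{remark}\label{rem:codim}
Let $f\colon M\to\R^p$ have $\|f\|_{C^1}\le1$ and distance at least $\delta$ from the discriminant, in the sense of \cite{BLT}. The function $\|f\|-\delta/2$, smoothed near $Z(f)$, is $\delta/2$--admissible. So the upper bound in Theorem \ref{thm:A} holds in every codimension for the isotopy classes of the tubes $\{\|f\|\le\delta/2\}\cong Z(f)\times D^p$. We do not prove it for $Z(f)$ itself.
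\end{remark}

\section{Hypersurfaces with prescribed torsion}
From now on $m\ge6$.

\subsection{A periodic model}
We first construct a submersion whose fibers differ from the standard ones by a given torsion.

\begin{lemma}\label{lem:model}
Let $V$ be a compact connected manifold of dimension $m-1$, and let $\tau\in\Wh(\pi_1V)$. There are a smooth function $\psi\colon V\times\R\to\R$ and a number $A>\sup|\psi|$ such that:
\begin{enumerate}
\item $\psi(v,t)$ is $1$--periodic in $t$ and vanishes near $\partial V\times\R$;
\item $\Psi=t+\psi$ has no critical points;
\item $\{t\ge-A,\ \Psi\le0\}$ is an $h$--cobordism on $V\times\{-A\}$ with torsion $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:s}, and identify fundamental groups through inclusions. Let $W$ be an $h$--cobordism on $V$ with torsion $\tau$, and let $V'$ be its other end. Let $W'$ be an $h$--cobordism on $V'$ with torsion $-\tau$. Then $W\cup W'\cong V\times[-\frac12,\frac12]$. We may arrange that $V'$ becomes a hypersurface which agrees with $\{t=0\}$ near $\partial V\times\R$.

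Consider the integer translates of $V'$ in $V\times\R$. The region between $V'$ and its translate by $1$ is $W'\cup W$. Its torsion is $-\tau+\tau=0$, so it is a product. The height function of this product has no critical points, and it equals $t$ near $\partial V\times\R$. Extend it by the rule $\Psi(v,t+1)=\Psi(v,t)+1$. By uniqueness of collars, the product structure can be chosen so that $\Psi$ is smooth. The set $\{\Psi\le0\}$ is the region below $V'$, which gives (3) for every large $A$.
\end{proof}

\subsection{Inserting the model}
Call a smooth function $F_0\colon\R^m\to\R$ a \emph{base function with constant $C_0$} if the following hold:
\begin{enumerate}
\item[(B1)] $F_0$ is a positive constant outside a ball, and $C_0^{-1}\le|F_0|+\|\nabla F_0\|\le C_0$;
\item[(B2)] there are a Riemannian manifold $Y$ of dimension $m-1$ and a smooth embedding $Y\times[-1,1]\subseteq\R^m$, whose differential distorts lengths by a factor at most $C_0$, such that $F_0(y,t)=t$.
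\end{enumerate}
Fix $(V,\tau)$ as in Lemma \ref{lem:model}, and a metric on $V$. In this subsection, constants may also depend on $V$, $\tau$ and $C_0$.

\begin{prop}\label{prop:insert}
Let $r>0$ be small, and let $\iota_1,\dots,\iota_N\colon V\to Y$ be smooth embeddings with disjoint images such that
\[r\|w\|\le\|D\iota_i(w)\|\le\Lambda\|w\|\qquad\text{for all }w\in TV.\]
Then there is a smooth function $F$, equal to $F_0$ outside $Y\times[-1,1]$, such that:
\begin{enumerate}
\item $\|F-F_0\|_{C^0}\le Cr$ and $\|\nabla F\|\le C$;
\item $\|\nabla F\|\ge c\,r/\Lambda$ on $\{|F|\le c\}$;
\item $\{F\le0\}$ is obtained from a copy of $\{F_0\le0\}$ by attaching an $h$--cobordism with torsion $\sum_i(\iota_i)_*\tau$.
\end{enumerate}
The constants do not depend on $N$, $r$ or $\Lambda$.
\end{prop}

\begin{proof}
Fix a cutoff $\theta\colon\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Assume $Ar\le\min(\frac14,\frac1{2C_0})$. On $\iota_i(V)\times[-1,1]$ put
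\[
F(\iota_i(v),t)=t+r\,\theta(t)\,\psi(v,t/r),
\]
and elsewhere put $F=F_0$. This function is smooth because $\psi$ vanishes near $\partial V\times\R$. Property (1) holds because $\psi$ has bounded derivatives and $\|D\iota_i^{-1}\|\le1/r$.

Where $F=F_0$, property (2) follows from (B1). At a point of $\iota_i(V)\times[-1,1]$ with $|F|\le\frac14$ we have $|t|\le\frac12$, so $F=r\Psi(v,t/r)$. There
\[
|\partial_tF|=|\partial_t\Psi|,\qquad \|d_yF\|\ge\frac r\Lambda\,\|d_v\Psi\|.
\]
Since $d\Psi$ is periodic and nowhere zero, $\|d\Psi\|\ge c$. As $r\le\Lambda$, property (2) follows.

By (B1), the region $\{-Ar\le F_0\le0\}$ is a product, so $\{F_0\le-Ar\}$ is a copy of $\{F_0\le0\}$. To obtain $\{F\le0\}$, attach this product to $\{F_0\le-Ar\}$, after replacing each $\iota_i(V)\times[-Ar,0]$ by a copy of $\{t\ge-A,\ \Psi\le0\}$. Lemma \ref{lem:model} and the sum theorem give (3).
\end{proof}

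We now transfer these functions to $M$.

\begin{lemma}\label{lem:transfer}
Suppose that $F_0$ is constant outside the ball of radius $R\ge1$ about the origin. Let $F_1,\dots,F_\ell$ be given by Proposition \ref{prop:insert}, with the same $F_0$, $r$ and $\Lambda$. Put $\rho=r/\Lambda$. If $\ell\le c(\rho R)^{-m}$, there is a smooth function $f$ on $M$ with
\[\|f\|_{C^1}\le C,\qquad\delta(f)\ge c\rho,\]
such that $\{f\le0\}$ is a disjoint union of copies of $\{F_1\le0\},\dots,\{F_\ell\le0\}$.
\end{lemma}

\begin{proof}
In a fixed coordinate chart of $M$, choose $\ell$ disjoint balls of radius $\rho R$, with centers $x_i$. On the $i$--th ball put $f(x)=\rho F_i((x-x_i)/\rho)$, and extend $f$ by a constant. Rescaling does not change the size of the gradient. At every point we therefore have $\|\nabla f\|\ge c\rho$ or $|f|\ge c\rho$, by Proposition \ref{prop:insert}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:D} and sharpness in Theorem \ref{thm:C}}
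\begin{proof}
Let $X=L(5,1)$, and let $\gamma$ generate $\pi_1X=\Z/5$. Every nontrivial character of $\pi_1X$ is acyclic. The manifold $X$ embeds in $\R^5$ by \cite{Hir}, and its normal bundle is trivial because it is oriented of rank two with zero Euler class. So there is an open embedding $X\times\R^{m-3}\subseteq\R^m$.

Choose a base function $F_0$ that equals $\|y\|-2$ at the points $(x,y)\in X\times\R^{m-3}$ with $1\le\|y\|\le3$, and has $\{F_0\le0\}=X\times\{\|y\|\le2\}$. Here $Y=X\times S^{m-4}$. Take $V=X\times D^{m-4}$ and $\tau=u(\gamma)$.

The sphere $S^{m-4}$ contains $N\ge cr^{4-m}$ disjoint disks of radius comparable to $r$. Their products with $X$ give embeddings $\iota_1,\dots,\iota_N$ as in Proposition \ref{prop:insert}, with $\Lambda$ a constant. Let $F$ be the resulting function and put $\Omega=\{F\le0\}$. Then $\Omega\simeq X$. By \eqref{eq:RT} and \eqref{eq:unit}, for every nontrivial character $\chi$,
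\begin{equation}\label{eq:lens}
|\RT(\Omega,\chi)|\ge2N\log\varphi-C\ge c\,r^{4-m}
\end{equation}
when $r$ is small.

Apply Lemma \ref{lem:transfer} to $\ell=\lfloor cr^{-m}\rfloor$ copies of $F$. We obtain $f$ with $k(f)\le C/r$, such that $\{f\le0\}$ consists of $\ell$ copies of $\Omega$. By Lemma \ref{lem:hadamard} and \eqref{eq:lens}, each copy needs at least $cr^{4-m}$ simplices. Taking $r=C/\kappa$ proves Theorem \ref{thm:D}.

Now let $f_0$ be obtained in the same way from $\ell$ copies of $F_0$, with the same $\rho$ and the same balls. Both $f$ and $f_0$ have $C^1$ norm at most $C$, both satisfy $\delta(\cdot)\ge cr$, and
\[\|f-f_0\|_{C^0}=\rho\,\|F-F_0\|_{C^0}\le Cr^2.\]
An isotopy from $Z(f)$ to $Z(f_0)$ would match the closures of their complementary components. For $Z(f_0)$, all but boundedly many of these closures are copies of $X\times D^{m-3}$. For $Z(f)$, there are $\ell$ copies of $\Omega$. By \eqref{eq:lens}, $\Omega$ is not homeomorphic to $X\times D^{m-3}$ when $r$ is small. So no such isotopy exists. Dividing both functions by a constant and taking $r=C\delta$ completes the proof of Theorem \ref{thm:C}.
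\end{proof}

\begin{remark}\label{rem:five}
Finiteness of $I(\kappa)$ for $m=5$ would have consequences for smooth homotopy $4$--spheres. Such a sphere $\Sigma$ is $h$--cobordant to $S^4$ by \cite{KM}. Let $V'$ be $\Sigma$ minus an open disk. Multiplying by a circle and applying Theorem \ref{thm:s} gives $D^4\times S^1\cong V'\times S^1$ relative to the boundary. This yields a periodic submersion on $D^4\times\R$ with fiber $V'$. Insert it along $j$ small round disks in $S^4\subseteq\R^5$, so that $r/\Lambda\ge c$. We obtain the connected sums $\#^j\Sigma$, for all $j$, as zero sets with uniformly bounded condition number. Finiteness would force these sums to have only finitely many diffeomorphism types.
\end{remark}

\section{The lower bounds}
In this section $m\ge10$. All the sheets in the previous example carry the same torsion class, so they produce few isotopy classes. We now give each sheet its own class.

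We use the group $G=(\Z/5)^j$, with $j\ge2$. For a nonempty set $S\subseteq\{1,\dots,j\}$, let $\mathbf 1_S\in G$ be its indicator vector. The $2^j-1$ vectors $\mathbf 1_S$ generate distinct subgroups, while all the geometry below has size polynomial in $j$. No constant depends on $j$.

\subsection{A region with many cyclic subgroups}
Let $P$ be a regular pentagon with its five sides identified cyclically, equipped with its length metric. Its fundamental group is $\Z/5$, generated by the class $\gamma$ of a side.

\begin{lemma}\label{lem:K}
There is a connected polyhedron $K\subseteq\R^5$, contained in the ball of radius $j^C$, with the following property. If $O$ is the open $20$--neighborhood of $K$, there are a homomorphism $\alpha\colon H_1(O;\Z)\to G$ and $j^C$--Lipschitz maps $u_S\colon P\to K$ such that $\alpha((u_S)_*\gamma)=\mathbf 1_S$ for all $S$.
\end{lemma}

\begin{proof}
Triangulate the presentation complex of $G=\langle e_1,\dots,e_j\mid e_i^5,\ [e_i,e_{i'}]\rangle$, using a fixed pattern for each type of cell. We obtain a $2$--complex $K'$ with $\nu=O(j^2)$ vertices. Regard it as a subcomplex of the standard simplex in $\R^\nu$.

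The word $(\prod_{i\in S}e_i)^5$ is reduced to the empty word in $O(j^2)$ steps, by sorting its letters and then cancelling fifth powers. Its length never exceeds $5j$. Each step is a homotopy of loops with Lipschitz constant $O(j)$. Concatenating these homotopies gives a $j^C$--Lipschitz map of the pentagon to $K'$ that sends every side to the loop $\prod_{i\in S}e_i$. This map descends to $P$.

Let $e\colon\R^\nu\to\R^5$ be the linear map sending the $i$--th vertex to $\nu^C(i,i^2,\dots,i^5)$. For $x,x'\in K'$, the vector $x-x'$ has at most six nonzero coordinates, and their sum is zero. Apply Cramer's rule to the corresponding integer Vandermonde matrix. For a suitable $C$ we get
\[\|x-x'\|_\infty\le\tfrac1{200}\|e(x)-e(x')\|.\]
Put $K=e(K')$, and compose the maps above with $e$ to obtain $u_S$.

Each coordinate of $e^{-1}\colon K\to\R^\nu$ extends to a $\frac1{200}$--Lipschitz function $\lambda_i$ on $\R^5$. If $\|z-e(x)\|<20$, then $|\lambda_i(z)-x_i|<\frac1{10}$. So the vector with coordinates $\max(0,\lambda_i(z)-\frac1{10})$ is nonzero, and its support is contained in that of $x$. Normalizing it defines a map $O\to K'$ whose composition with $e$ is homotopic to the identity. Let $\alpha$ be the induced map to $H_1(K';\Z)=G$.
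\end{proof}

Next we choose the model $(V,\tau)$, which does not depend on $j$. The space $P$ is homeomorphic to the unit disk in $\C$ with $w$ and $\zeta w$ identified on the boundary. It embeds in $\C^2=\R^4$ by $w\mapsto(w^5,(1-|w|)w)$, and the image is a neighborhood retract. Let $Q$ be the union of the unit lattice cubes that meet $P$, and let $Q_2$ be the open $2$--neighborhood of $Q$. After dilating and translating $P$, we may assume that $Q_2$ lies in a compact polyhedron $\Pi\subseteq\{v_1>2\}$ that retracts onto $P$. By simplicial approximation, the retraction is homotopic to a Lipschitz map $q\colon\Pi\to P$.

Write
\[\R^m=\R^4\times\R^5\times\R^{m-10}\times\R,\qquad\text{with coordinates }(v,z,y,t).\]
Let $L$ be the $2$--skeleton of $Q$, regarded as a subset of $\R^{m-1}=\{t=0\}$. Let $V\subseteq\R^{m-1}$ be a compact connected smooth neighborhood of $L$, contained in its $\frac14$--neighborhood for the $\ell^\infty$ norm. Since $\pi_1L=\pi_1Q$, the class $\gamma$ defines an element of $\pi_1V$, again written $\gamma$, with $\gamma^5=1$. Put $\tau=u(\gamma)$.

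Finally, let $O_7$ be the open $7$--neighborhood of $K$, and put
\[Y=Q_2\times O_7\times\{\|y\|<3\}\subseteq\R^{m-1}.\]

\begin{lemma}\label{lem:base}
There is a base function $F_0$ with this $Y$, whose constant $C_0$ does not depend on $j$, such that:
\begin{enumerate}
\item $F_0$ is constant outside the ball of radius $j^C$;
\item $\{F_0\le0\}$ is invariant under rotations of the $(v_1,v_2)$--plane, is disjoint from $\{v_1=v_2=0\}$, and is contained in $\{z\in O\}$;
\item $H_1(\{F_0\le0\};\Z)$ is generated by at most $j^C$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three smooth compactly supported functions with values in $[0,1]$. Fix $\beta_0(t)$ equal to $\frac12-\frac t8$ for $|t|\le3$. Fix $\beta_1(v,y)$ that is rotation invariant, vanishes near $\{v_1=v_2=0\}$, and equals $1$ on $Q_2\times\{\|y\|<3\}$. For the third, fix a smooth $\omega\ge0$ supported in $[-1,1]^5$ whose integer translates sum to $1$, and put
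\[\beta_2(z)=\sum_{a\in\Z^5,\ d(a,K)\le10}\omega(z-a).\]
Then $\beta_2=1$ on $O_7$, and $\beta_2$ is supported in $O$.

Let $\beta=\beta_0\beta_1\beta_2$. Over each unit lattice cube in the variable $z$, the function $\beta$ is a translate of one of finitely many functions, independent of $j$. By Sard's theorem, these have a common regular value $a_0\in(\frac38,\frac58)$. So $F_0=8(a_0-\beta)$ satisfies (B1) with a constant independent of $j$. On $Y\times[-3,3]$ we have $F_0=t+8a_0-4$, which gives (B2) after a translation in $t$. Properties (1) and (2) are clear.

For (3), take a cubical grid of small fixed mesh, and let $\Theta$ be the union of the cubes that meet $\{F_0\le0\}$. There are at most $j^C$ such cubes, and $\Theta\subseteq\{F_0\le\frac1{2C_0}\}$. The last set retracts onto $\{F_0\le0\}$. Hence $H_1(\{F_0\le0\};\Z)$ is a quotient of $H_1(\Theta;\Z)$.
\end{proof}

Let $\Omega$ be the component of $\{F_0\le0\}$ containing $Y\times[-1,0]$. By (2), it is the product of a manifold with a circle. Projection to the variable $z$ defines a homomorphism $H_1(\Omega;\Z)\to G$, again written $\alpha$. Let $\mathrm{wn}\colon H_1(\Omega;\Z)\to\Z/2$ be the winding number around $\{v_1=v_2=0\}$, modulo $2$. For $\xi\in(\Z/5)^j$ put
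\[\chi_\xi=\zeta^{\,\xi\cdot\alpha}\,(-1)^{\mathrm{wn}}.\]
This character equals $-1$ on the circle factor, so it is acyclic by the K\"unneth formula.

\subsection{Packing the sheets}

\begin{lemma}\label{lem:pack}
Let $s>0$ be small and $j=\lceil m\log_2(1/s)\rceil$. There are a family $\mathcal S$ of at least $j^{-C}s^{5-m}$ nonempty subsets of $\{1,\dots,j\}$ and embeddings $\iota_S\colon V\to Y$, for $S\in\mathcal S$, with disjoint images, such that
\[
j^{-C}s\,\|w\|\le\|D\iota_S(w)\|\le j^C\|w\|,\qquad
\alpha((\iota_S)_*\gamma)=\mathbf 1_S,\qquad \mathrm{wn}((\iota_S)_*\gamma)=0.
\]
\end{lemma}

\begin{proof}
Choose a smooth $\mu\colon\R\to\R$ with $\mu(x+1)=\mu(x)+1$, with $\mu(x)=sx$ for $|x|\le\frac14$, and with $s\le\mu'\le4$. Let $\sigma$ be the diffeomorphism of $\R^{m-1}$ that applies $\mu$ to every coordinate. It preserves every face of the lattice. So it maps $V$ into the $Cs$--neighborhood of $L$, and its restriction to $L$ is homotopic to the identity.

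Extend $u_S\circ q$ to a Lipschitz map on $\R^4$ and mollify it. This gives a smooth $j^C$--Lipschitz map $U_S\colon\R^4\to\R^5$ that is within distance $1$ of $u_S\circ q$ on $\Pi$. Define the shear
\[\Phi_S(v,z,y)=(v,\ z+U_S(v),\ y).\]
Both $D\Phi_S$ and its inverse have norm at most $j^C$. For a vector $w_S\in\R^{m-1}$ with $\|w_S\|\le1$, put
\[\iota_S=\Phi_S\circ\sigma+w_S.\]
This is an embedding of $V$ in $Y$, and it satisfies the stated bounds on the differential. On $L$, its $z$--component is within distance $3$ of $u_S\circ q\circ\sigma$, hence homotopic to it in $O$. Therefore $\alpha((\iota_S)_*\gamma)=\mathbf 1_S$. The winding number is zero because $Y\subseteq\{v_1>0\}$.

It remains to choose the translations. If $\iota_S(V)$ meets $\iota_{S'}(V)$, then $w_S-w_{S'}$ is within $j^Cs$ of the set
\[\{\Phi_{S'}(x')-\Phi_S(x)\mid x,x'\in L\}.\]
This set is a $j^C$--Lipschitz image of $L\times L$, and $L\times L$ is covered by $Cs^{-4}$ balls of radius $s$. So each sheet already placed excludes a set of translations of volume at most
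\[Cs^{-4}(j^Cs)^{m-1}\le j^{C'}s^{m-5}.\]
We can therefore place $j^{-C}s^{5-m}$ sheets, one after another. There are enough sets $S$, since $2^j\ge s^{-m}$.
\end{proof}

For each subfamily $\E\subseteq\mathcal S$, apply Proposition \ref{prop:insert} to the embeddings $\iota_S$ with $S\in\E$, taking $r=j^{-C}s$ and $\Lambda=j^C$. Let $F_\E$ be the resulting function, and let $\Omega_\E$ be the component of $\{F_\E\le0\}$ that corresponds to $\Omega$.

\begin{lemma}\label{lem:distinct}
Any given space is homeomorphic to $\Omega_\E$ for at most $\exp(j^C)$ subfamilies $\E$.
\end{lemma}

\begin{proof}
The inclusion of the copy of $\Omega$ in $\Omega_\E$ is a homotopy equivalence, so $(\alpha,\mathrm{wn})$ and the characters $\chi_\xi$ are defined on $\Omega_\E$. By \eqref{eq:RT}, \eqref{eq:unit} and Proposition \ref{prop:insert}(3),
\[
\RT(\Omega_\E,\chi_\xi)=\RT(\Omega,\chi_\xi)-2\log\varphi\sum_{S\in\E}\Big(\frac{\xi\cdot\mathbf 1_S}{5}\Big).
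\]
If $S\ne S'$, the vectors $\mathbf 1_S$ and $\mathbf 1_{S'}$ are linearly independent over $\Z/5$. The Legendre symbol has mean zero. Hence the nonzero functions $\xi\mapsto(\frac{\xi\cdot\mathbf 1_S}{5})$ are pairwise orthogonal, and the function $\xi\mapsto\RT(\Omega_\E,\chi_\xi)$ determines $\E$.

Suppose now that $X$ is homeomorphic to $\Omega_\E$. Transport $(\alpha,\mathrm{wn})$ to an element of $\Hom(H_1(X;\Z),G\times\Z/2)$. By topological invariance of $\RT$, this element determines $\E$. By Lemma \ref{lem:base}(3), there are at most $(2\cdot5^j)^{j^C}$ such elements.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}: the lower bound}
\begin{proof}
Apply Lemma \ref{lem:transfer} with $R=j^C$ and $\rho=r/\Lambda=j^{-C}s$. It allows $\ell\ge j^{-C}s^{-m}$ copies. Each $\ell$--tuple $(\E_1,\dots,\E_\ell)$ of subfamilies of $\mathcal S$ gives a function $f$ with $k(f)\le j^C/s$. Every $\Omega_{\E_i}$ is homeomorphic to the closure of a component of $M\setminus Z(f)$.

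Given a large $\kappa$, take $s=(\log\kappa)^{C_1}/\kappa$ with $C_1$ large enough. Then $j=O(\log\kappa)$, and all these functions have $k(f)\le\kappa$. There are $2^{\ell|\mathcal S|}$ tuples, and we bound the number of them that lead to one isotopy class.

In each component of $M\setminus Z(f)$ the function $|f|$ has a maximum, where $\nabla f=0$ and so $|f|\ge\delta(f)$. The component therefore contains a ball of radius $1/\kappa$, and there are at most $C\kappa^m$ components. The homeomorphism types of their closures depend only on the isotopy class of $Z(f)$. By Lemma \ref{lem:distinct}, once this class is fixed there are at most $C\kappa^m\exp(j^C)$ possibilities for each $\E_i$. Hence
\[
\log I(\kappa)\ge\ell\big(|\mathcal S|\log2-j^C-C\log\kappa\big).
\]
Since $|\mathcal S|\ge j^{-C}s^{5-m}$ and $m>5$, the first term in the parentheses dominates. For large $\kappa$ we conclude that
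\[
\log I(\kappa)\ge\tfrac12\,\ell\,|\mathcal S|\ge j^{-C}s^{5-2m}\ge\frac{\kappa^{2m-5}}{(\log\kappa)^C}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
\begin{proof}
Polynomials are dense in $C^1(M,\R)$, so every regular zero set is isotopic to an algebraic one. For $m\ge6$ only finitely many classes have $k(f)\le\kappa$, by Theorem \ref{thm:A}. Hence $D(\kappa)<\infty$.

Let $m\ge10$ and $d=\max(2,D(\kappa))$. By Lemma \ref{lem:alg} and Theorem \ref{thm:A}, for large $\kappa$,
\[
Cd^m\log d\ge\log I(\kappa)\ge\frac{\kappa^{2m-5}}{(\log\kappa)^C}.
\]
If $d\ge\kappa^2$ there is nothing to prove. Otherwise $\log d\le2\log\kappa$, and taking $m$--th roots gives the claim.
\end{proof}

\end{document}
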